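\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Pf}{\mathop{\rm Pf}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\begin{document}

\begin{center}
{\LARGE\bf On the finite part of the Casimir energy\\[2mm] of a thin wall of arbitrary shape}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
{\small\sl
\hfill God made the bulk; surfaces were invented by the devil.

\hfill Attributed to W. Pauli}
\bigskip

\begin{center}{\bf Abstract}\end{center}

A Dirichlet condition can be enforced by a potential wall, but the renormalized vacuum energy diverges when the wall becomes sharp and strong. Elizalde observed in examples that Hadamard's finite part gives back the textbook Casimir energy. We study this question for a scalar field of any mass and any smooth closed hypersurface in $d$ space dimensions. The two energies are proven to differ by local curvature integrals, plus an error which tends to zero at an explicit rate. This holds to all orders in the coupling and for any relation between the cutoffs. If $d$ is odd and the wall profile is symmetric, the finite part is exactly the zeta-regularized Dirichlet energy. Counterexamples show that neither hypothesis can be dropped. For delta walls of any shape in $d\le3$, all divergent terms are obtained in closed form.

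\section{Introduction}

Point charges, rigid rods and perfect mirrors are not found in laboratories. They are useful insofar as the numbers computed with them can be recognized in real systems. For a perfect mirror and its vacuum energy, this recognition is a delicate matter.

Let us recall the quantity involved. A scalar field of mass $m\ge0$ in a static potential $v$ has, formally, the vacuum energy $\frac12\tr[(-\Delta+v+m^2)^{1/2}-(-\Delta+m^2)^{1/2}]$. With a proper-time cutoff $\tau$, this reads
\begin{equation}
E_\tau[v]=-\frac1{4\sqrt\pi}\int_\tau^\infty\frac{dt}{t^{3/2}}\,e^{-m^2t}\,\Theta_v(t),\qquad
\Theta_v(t)=\tr\big(e^{t(\Delta-v)}-e^{t\Delta}\big),\label{E}
\end{equation}
the trace being the integral of the kernel over the diagonal. The renormalized energy $E[v]$ is what remains at $\tau\to0$ after dropping the negative powers of $\tau$ and $\ln(e^\gamma\mu^2\tau)$, where $\gamma$ is Euler's constant. We denote this operation by $\Pf$. Equivalently, $E[v]$ is the constant term at $s=0$ of $\frac12(e\mu/2)^{2s}\zeta(s-\frac12)$, with $\zeta$ the relative zeta function. Replacing $v$ by a Dirichlet condition on both sides of a surface $\Sigma$ defines $\Theta_D$, $E_\tau[D]$ and the textbook Casimir energy $E_D$.

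Deutsch and Candelas \cite{dc} found that the energy density diverges near an ideal boundary, and Symanzik \cite{sy} renormalized such theories with surface counterterms. Graham et al.\ \cite{gr} replaced the boundary by a potential of strength $\lambda$ and width $\eps$. They showed that $E[v]$ diverges, instead of tending to $E_D$, when $\eps\to0$ and $\lambda\to\infty$. Elizalde \cite{el} then proposed that Hadamard's finite part of this limit is $E_D$. His evidence came from one and two points on a line, and from the second Born term of a circle.

Strong coupling has since been studied for plates and spheres \cite{mi,kh,ba,bk}. The closest result to ours is that of Bordag and Khusnutdinov \cite{bk}. For a spherical plasma shell of zero width, they found the terms which grow with the coupling and recovered the ideal energy as the remainder. These works rely on separation of variables. For general shapes, heat-kernel coefficients and counterterms of delta walls are known \cite{bv,gkv}, but they come from an expansion in $\lambda\sqrt t$, which cannot be used when $\lambda\to\infty$. Also known are resummations in $\lambda$ for flat walls \cite{fv}, two-term asymptotics with a large Robin parameter \cite{fg}, resolvent convergence as $\eps\to0$ \cite{behl}, and a rigorous theory of the interaction between rigid bodies \cite{hsw}, in which self-energies cancel. To our knowledge, the self-energy of a wall of general shape has not been controlled in the Dirichlet limit.

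This is done here. Let $\Sigma\subset\mathbb R^d$ be a smooth compact hypersurface without boundary, not necessarily connected (a finite set if $d=1$), and let $r$ be the signed distance to it. Take
\begin{equation}
v=\frac\lambda\eps\,w\Big(\frac r\eps\Big).\label{fam}
\end{equation}
The \emph{profile} $w$ is a probability measure on $[-1,1]$, consisting of a piecewise smooth density and finitely many point masses. Square barriers, truncated Gaussians and the delta wall are included. We shall prove that, for any $0<\theta<1$ and $g_0>0$,
\begin{equation}
E[v]=E_D+\sum_{n=0}^d\lambda^{d-n}\Big[A_n(\lambda\eps)+B_n(\lambda\eps)\ln\frac\lambda\mu\Big]+O(\lambda^{-\theta})\label{main}
\end{equation}
as $\lambda\to\infty$, uniformly for $0<\lambda\eps\le g_0$. The $A_n$, $B_n$ are integrals over $\Sigma$ of polynomials of dimension $n$ in $m^2$, the curvature and its derivatives. \emph{If $w$ is even, they vanish for odd $n$.}

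Several ingredients are borrowed. Brownian loops were applied to Casimir energies in \cite{glm}, and expanding about the centre of a loop is customary in that formalism. For \emph{ideal} boundaries, the locality of the divergences and the cancellation between the two sides in odd $d$ are well known \cite{bm,ko,sc}. The Feynman--Kac and parametrix techniques are standard. The new tool is an all-order curvature expansion of the heat trace whose remainder is bounded \emph{independently of the wall}.

\section{A Brownian-loop approach}

Choose the unit of length so that normal coordinates are valid for $|r|\le4$. Let $\Sigma_x=\{r=x\}$, with shape operator $S$, principal curvatures $\kappa_i$ and $K=\tr S$. The region $|r|<2$ will be called the collar. In this section and the next, a \emph{wall} $v$ is any finite positive measure in the variable $r\in[-1,1]$. The constants $c,C$ do not depend on it.

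Let $\nu_t^{(d)}$ be the measure on Brownian loops of duration $t$ (generator $\Delta$), that is, $(4\pi t)^{-d/2}$ times Lebesgue measure for the base point times the law of the bridge. For a loop $X$, let $L^z$ be the density at $z$ of the time spent by $r(X)$; it is continuous in $z$. Put
\[
W_v=\exp\Big(-\int L^z\,v(dz)\Big),\qquad W_D=\mathbf 1\{X\text{ avoids }\Sigma\}.
\]
The Feynman--Kac formula for measures \cite{fot} says that
\begin{equation}
\Theta_v(t)=\int d\nu_t^{(d)}\,(W_v-1),\label{fk}
\end{equation}
and likewise for $D$. Only loops meeting $\{|r|\le1\}$ contribute. Their measure is at most $C(1+t^{-d/2})$, so that (\ref{E}) converges even for $m=0$. Those which also leave the collar have diameter at least $1$, and thus measure $O(e^{-c/t})$ for $t\le1$.

In one dimension we write $\nu_t$, parametrize loops by $s\in[0,1]$, and denote the average over $s$ by $\langle\cdot\rangle$. A loop is $\rho=x+\sqrt t\,u$, where $x=\langle\rho\rangle$ and $u$ is a bridge of unit duration minus its mean. Then
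\[
\int d\nu_t=(4\pi t)^{-1/2}\int dx\,\Ex .
\]
The law of $u$ is even. Both $\|u\|=\max|u_s|$ and $\sup_zL^z(u)$ have finite moments of all orders \cite{ry}.

The weights depend only on the normal motion, so we shall integrate out the tangential one. Let $J=\det(1+rS)$ be the Jacobian of the normal coordinates $(r,y)$. Multiplication by $J^{1/2}$ turns $-\Delta$ on the collar into $-\partial_r^2+\mathcal A(r)$ on $L^2((-2,2);L^2(\Sigma))$, where
\[
\mathcal A(r)=-J^{1/2}\Delta_{\Sigma_r}J^{-1/2}+Q,\qquad
Q=J^{-1/2}\partial_r^2J^{1/2}=\Big(\tfrac14K^2-\tfrac12\tr S^2\Big)\Big|_{\Sigma_r}.
\]
For $t\le1$ and a piecewise continuous path $\rho$ in $[-2,2]$, let $U_t[\rho]$ be the propagator from $s=0$ to $s=1$ of
\[
\partial_sU=-t\,\mathcal A(\rho_s)\,U,\qquad\text{and put}\quad F_t[\rho]=\tr U_t[\rho].
\]
The forms of $\mathcal A(r)$ have the common domain $H^1(\Sigma)$, are uniformly elliptic, and are Lipschitz in $r$. By the usual energy estimate, the propagators are therefore uniformly bounded, and norm continuous under uniform convergence of $\rho$. (If $d=1$, then $\mathcal A=0$ and $F_t$ is the number of points.)

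We need the expansion of $F_t$ without any smoothness of $\rho$. Put $h=\sqrt t$. In a chart, with left semiclassical quantization, one has exactly
\[
h^2\mathcal A(\rho_s)\,{\rm Op}_h(b)={\rm Op}_h\big((|\xi|^2_{\rho_s}+hT_1+h^2T_2)\,b\big).
\]
Here $|\xi|_r$ is the cotangent norm of $\Sigma_r$, $T_1$ is a first-order operator in $y$ with coefficients linear in $\xi$, and $T_2$ is a second-order one independent of $\xi$. Take $b=e^{-\varphi}\sum_{k\le M}h^kb_k$, with $b_{-1}=0$, $b_0=1$ and
\[
\varphi=\int_0^s|\xi|^2_{\rho_{s'}}ds',\qquad
b_k=-\int_0^se^{\varphi}\big(T_1e^{-\varphi}b_{k-1}+T_2e^{-\varphi}b_{k-2}\big)\,ds'.
\]
By induction, $b_k$ is a polynomial in $\xi$ of parity $(-1)^k$. Its coefficients are polynomials in iterated time integrals of smooth functions of $(\rho_s,y)$. The coefficient of $\xi^\beta$ is $O(s^{(|\beta|+k)/2})$, together with its $y$-derivatives. Since $\varphi\ge cs|\xi|^2$, the symbol $e^{-\varphi}b_k$ has order $-k$, uniformly in $s$ and $\rho$. The evolution equation is thus satisfied up to $h^{M+1}$ times a symbol of order $1-M$.

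Patch the charts as $\sum\tilde\chi\,{\rm Op}_h(b)\chi$, with $\sum\chi=1$ and $\tilde\chi=1$ near the support of $\chi$. The commutators with $\tilde\chi$ give terms which are $O(h^\infty)$ in trace norm, the supports being disjoint. For large $M$ the remaining error has trace norm $O(h^{M+2-d})$, because a symbol of sufficiently negative order gives trace norm $O(h^{1-d})$ \cite{ds}. By Duhamel's formula, the same bound holds for the difference between $U_t[\rho]$ and the parametrix. The trace of the latter is a Gaussian integral in $\xi$, from which odd $k$ drop out. Hence, for every $N$ and uniformly in $\rho$,
\[
F_t[\rho]=(4\pi t)^{-(d-1)/2}\Big[\sum_{k\le N}t^kF^{(k)}[\rho]+O(t^{N+1})\Big].
\]

By its construction, $F^{(k)}[x+\eta u]$ is smooth in $\eta$, with $l$-th derivative $O(\|u\|^l)$. Taylor's formula gives
\begin{equation}
F_t[x+\sqrt t\,u]=(4\pi t)^{-\frac{d-1}2}\Big[\sum_{j_\alpha\le N}t^{j_\alpha/2}p_\alpha(u)I_\alpha(x)+O\big(t^{\frac{N+1}2}(1+\|u\|)^{N+1}\big)\Big].\label{F}
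\end{equation}
The sum is finite. Each $p_\alpha$ is a polynomial in iterated integrals of powers of $u$, independent of $\Sigma$. A term of degree $l$ in $u$ coming from $F^{(k)}$ has $j_\alpha=2k+l$, so that
\begin{equation}
p_\alpha(-u)=(-1)^{j_\alpha}p_\alpha(u).\label{par}
\end{equation}
Take the $p_\alpha$ of each order linearly independent. Inserting a test function in the trace shows that the density of $I_\alpha$ does not depend on the charts. Computing it in geodesic coordinates, and using scaling, we see that $I_\alpha(x)$ is the integral over $\Sigma_x$ of a universal polynomial of dimension $j_\alpha$ in $S$ and its covariant derivatives.

The first terms are easily found. The Gaussian integral gives
\[
F^{(0)}[x+\eta u]=\int_{\Sigma_x}\prod_i\big\langle(1+\eta u\kappa_i)^{-2}\big\rangle^{-1/2}.
\]
On a constant path, $F^{(1)}$ is the usual heat coefficient $\int_{\Sigma_x}[\frac16(K^2-\tr S^2)-Q]$. Its term linear in $u$ is invariant under cyclic shifts of $s$, as the trace is. That term is therefore proportional to $\langle u\rangle=0$. So the bracket in (\ref{F}) begins with
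\begin{equation}
\int_{\Sigma_x}\Big\{1+t\Big[\Big(\frac13-\frac32\langle u^2\rangle\Big)\tr S^2-\frac{K^2}{12}\Big]+2t^{3/2}\langle u^3\rangle\tr S^3+\dots\Big\}.\label{low}
\end{equation}

Next, $F_t$ is the density of the normal motion. That is, for any bounded measurable functional $\Phi$,
\begin{equation}
\int_{X\subset\,\rm collar}d\nu^{(d)}_t\,\Phi(r(X))=\int_{|\rho|<2}d\nu_t\,\Phi(\rho)F_t[\rho].\label{law}
\end{equation}
Both sides define finite measures, so it suffices to take $\Phi=\prod_if_i(\rho_{s_i})$ with bounded continuous $f_i$. The left side is then the trace of an operator $T$, made of Dirichlet heat operators of the collar with the $f_i$ inserted between them.

Apply the product formula for form sums \cite{ka} to $-\partial_r^2+\mathcal A$. The factors containing $\mathcal A$ form the propagator of a step approximation to $\rho$, which converges to $U_t[\rho]$. Thus $T$ has an operator-valued kernel $T(x,x')$, equal to the Wiener integral of $\Phi\,U_t[\rho]$ over paths from $x'$ to $x$ in $(-2,2)$. For an orthonormal basis $e_k$ of $L^2(\Sigma)$, the function $(e_k,T(x,x')e_k)$ is the bounded continuous kernel of a trace-class operator. Its trace is therefore the integral over the diagonal. We may sum over $k$, since the trace norm of $U_t[\rho]$ is bounded uniformly in $\rho$. This proves (\ref{law}).

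From now on, $I_\alpha(x)$ is multiplied by a smooth cutoff equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$. Combine (\ref{fk}), (\ref{F}) and (\ref{law}). A loop which meets $[-1,1]$ and leaves $(-2,2)$ satisfies
\begin{equation}
1\le(2\sqrt t\,\|u\|)^{N+1},\label{out}
\end{equation}
so the restriction $|\rho|<2$ can be removed within the same error. The wall enters only through $|W_v-1|\le1$. We have proven that, \emph{for every $N$ and $t\le1$,}
\begin{equation}
\Theta_v(t)=\sum_{j_\alpha\le N}\frac{t^{j_\alpha/2}}{(4\pi t)^{d/2}}\int dx\,I_\alpha(x)\,\Ex\big[p_\alpha(u)\big(W_v(x+\sqrt t\,u)-1\big)\big]+O\big(t^{\frac{N+1-d}2}\big),\label{heat}
\end{equation}
\emph{with one and the same constant for all walls and for the Dirichlet condition.} The expectations refer to a flat problem in one dimension.

\section{The case of a thin and strong wall}

Say that a wall has \emph{size} $\ell\le1$ if it is supported in $[-\eps,\eps]$ with $\eps\le\ell$, and its total mass is at least $1/\ell$. For (\ref{fam}) one can take $\ell=\max(\eps,1/\lambda)$. In what follows, $\theta\in(0,1)$ is arbitrary and constants may depend on it.

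Start Brownian motion at a point with $|r|\le\ell$. Run it until a time $s\le1$, or until the exit time $t_e$ from the collar if that comes first. For the weights of this piece of path, Jensen's inequality gives
\[
W_v\le\int e^{-L^z/\ell}\,\frac{v(dz)}{v(\mathbb R)},\qquad\text{while}\quad W_D\le e^{-L^0/\ell}.
\]
Suppose first that $r(X)$ is a one-dimensional Brownian motion, started at $z_0$. Then $L^z(s)$ has the law of $\frac12(|Y|-|z-z_0|)_+$, with $Y$ a centred Gaussian of variance $2s$. Also, $L^z(t_e)$ vanishes with probability $O(\ell)$, and is otherwise exponential with mean bounded below \cite{ry}. Therefore
\[
\Ex\,e^{-L^z(s\wedge t_e)/\ell}\le\Ex\,e^{-L^z(s)/\ell}+\Ex\,e^{-L^z(t_e)/\ell}\le C\ell/\sqrt s .
\]
In general, since $|\nabla r|=1$, the process $r(X)$ is up to time $t_e$ a Brownian motion with the bounded drift $\Delta r$. The Girsanov density has bounded moments of every order. H\"older's inequality then gives $\Ex(W_v+W_D)\le C(\ell/\sqrt s)^\theta$.

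Now consider loops. The weights can differ only if the loop reaches $\{|r|\le\ell\}$, say at a first time $t_*$. By time reversal we may assume $t_*\le t/2$, at the cost of a factor $2$. On $[0,3t/4]$, the loop measure is at most $(\pi t)^{-d/2}$ times Wiener measure with a Lebesgue-distributed starting point. Under the latter, $\{t_*\le t/2\}$ has mass at most $C(1+\sqrt t)^d$. Bound $|W_v-W_D|$ by the sum of the weights of the piece of duration $s=\min(t,1)/4$ following $t_*$. The strong Markov property yields
\begin{equation}
\int d\nu_t^{(d)}\,|W_v-W_D|\le C\,(1+t^{-(d+1)/2})\,\ell^\theta.\label{dd}
\end{equation}

In one dimension we need a weighted form, valid for all $t>0$ and any fixed $p$:
\begin{equation}
\int dx\,\Ex\big[(1+\|u\|)^p\,|W_v-W_D|\big]\le C\ell^\theta(\eps+\sqrt t)^{1-\theta}.\label{one}
\end{equation}
Indeed, the integrand vanishes unless $|x|\le\eps+\sqrt t\|u\|$. This gives the bound $C(\eps+\sqrt t)$, which suffices for $t\le\ell^2$. For $t\ge\ell^2$ and $p=0$, rescale to $t=1$ and use (\ref{dd}) with $d=1$ and size $\ell/\sqrt t$. H\"older's inequality between these two bounds gives all $p$, because $\theta<1$ was arbitrary.

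Define
\[
D_\alpha(t,x)=\Ex\big[p_\alpha(u)\,(W_v-W_D)(x+\sqrt t\,u)\big],
\]
and repeat the derivation of (\ref{heat}) for $\Theta_v-\Theta_D$, with $N=d+1$. By (\ref{one}), the errors from (\ref{F}) and (\ref{out}) are $O(t\ell^\theta)$. The loops in $\mathbb R^d$ which leave the collar contribute at most $Ce^{-c/t}$, and also at most (\ref{dd}). A geometric mean of these bounds is again $O(t\ell^\theta)$, for any $\theta<1$. Such errors are integrable against $t^{-3/2}dt$ down to $t=0$. For $t\ge1$ we use (\ref{dd}) directly.

With $C_d=-\frac12(4\pi)^{-(d+1)/2}$, the conclusion is that, \emph{uniformly in $0<\tau\le1$ and in all walls of size $\ell$,}
\begin{equation}
E_\tau[v]-E_\tau[D]=C_d\sum_{j_\alpha\le d+1}\int_\tau^1dt\,t^{\frac{j_\alpha-d-3}2}\int dx\,e^{-m^2t}I_\alpha(x)D_\alpha(t,x)+O(\ell^\theta).\label{univ}
\end{equation}
The error term has a limit as $\tau\to0$. No regularity of the wall, and no relation between $\tau$, $\eps$ and $\lambda$, has been assumed. Everything nonlocal in the energy thus converges to its Dirichlet value, in whatever way the limits are taken.

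\section{How to isolate the divergent terms}

We now specialize to the family (\ref{fam}), with $g=\lambda\eps\le g_0$, so that $\ell\le C/\lambda$. Constants may depend on $w$ and $g_0$.

Let us first see that the finite parts in $\tau$ exist. For the wall $gw$ of unit width and a smooth function $f$, the integral
\begin{equation}
\int dx\,f(x,t)\,\Ex\big[p_\alpha(u)\big(W_{gw}(x+\sqrt t\,u)-1\big)\big]\label{small}
\end{equation}
has an asymptotic series in powers of $\sqrt t$. The series is uniform for $g\le g_0$ and for $f$ whose derivatives are bounded by fixed polynomials.

To prove this, use a partition of unity in $x$. Up to exponentially small errors, we may then suppose that $w$ has a single singular point $z_0$. On its two sides, $w$ agrees with smooth functions $w_\pm$. Subtract from $W_{gw}$ the weight $\exp(-gt\langle w_\pm(x+\sqrt t\,u)\rangle)$, according to the sign of $x-z_0$. The subtracted weight is smooth in $\sqrt t$. The difference lives on loops through $z_0$, for which we put $x=z_0+\sqrt t\,\xi$ with $|\xi|\le\|u\|$. It is then also smooth in $\sqrt t$, with derivatives bounded by polynomials in $\|u\|$ and $\sup_zL^z(u)$. Taylor's formula gives the claim. The argument applies equally to $W_D$ and to each order in $g$. By (\ref{heat}), $E[v]$ and $E_D$ are well defined, and we may take $\Pf$ in (\ref{univ}).

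In (\ref{univ}), replace $e^{-m^2t}I_\alpha(x)$ by the part of its Taylor series made of the monomials $x^kt^i$ with $j_\alpha+k+2i\le d$. The remainder is a finite sum of monomials with $j_\alpha+k+2i\ge d+1$, times smooth functions with bounded derivatives. There are three ranges of $t$ to consider.

For $t\le\eps^2$, rescale $x$ by $\eps$ and $t$ by $\eps^2$. The wall becomes $gw$, and the remainder carries at least one overall factor $\eps$. By the expansion of (\ref{small}), its finite part is $O(\eps(1+|\ln\eps|))$.

For $t\ge\eps^2$, Eq.~(\ref{one}) gives
\begin{equation}
\int dx\,|x|^k|D_\alpha(t,x)|\le C\ell^\theta\,t^{(k+1-\theta)/2}.\label{mom}
\end{equation}
So the remainder contributes on $[\eps^2,1]$ at most $C\ell^\theta\int_0^1t^{-(1+\theta)/2}dt$.

For $t\ge1$, the same bound shows that extending the integrals of the retained monomials to infinity costs at most $C\ell^\theta\int_1^\infty t^{-1-\theta/2}dt$.

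We arrive at $E[v]=E_D+\sum_{n=0}^d\mathcal E_n+O(\lambda^{-\theta})$, where
\begin{equation}
\mathcal E_n=C_d\sum_{j_\alpha+k+2i=n}\frac{(-m^2)^i}{i!\,k!}\,I_\alpha^{(k)}(0)\,
\Pf\int_0^\infty dt\,t^{\,i+\frac{j_\alpha-d-3}2}\int dx\,x^kD_\alpha(t,x).\label{En}
\end{equation}
Here $I_\alpha^{(k)}(0)$ is a curvature integral over $\Sigma$ with density of dimension $j_\alpha+k$, and the last factor does not depend on $\Sigma$. Rescale $x$ by $1/\lambda$ and $t$ by $1/\lambda^2$. This extracts $\lambda^{d-n}$, replaces $\mu$ by $\mu/\lambda$, and leaves a wall of unit strength and width $g$. Hence
\[
\mathcal E_n=\lambda^{d-n}\big[A_n(g)+B_n(g)\ln(\lambda/\mu)\big].
\]
If $w$ is even, (\ref{par}) gives $D_\alpha(t,-x)=(-1)^{j_\alpha}D_\alpha(t,x)$. The $x$-integral then vanishes when $j_\alpha+k$ is odd, that is, when $n$ is odd. \emph{This proves (\ref{main}) and the parity statement following it.}

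In \cite{gr,el} the sharp limit is taken before the strong one, so we must also examine $\eps\to0$ at fixed $\lambda$. Then $W_v\to W_{\lambda\delta}$, by continuity of $L^z$. The error term of (\ref{main}) has a limit, by dominated convergence and the bounds above. It remains to show that $A_n(g)$ and $B_n(g)$ are polynomials in $1/g$ and $\ln g$, up to $o(1)$.

Set $\lambda=1$ in (\ref{En}). The range $t\ge1$ has a limit, by (\ref{mom}). On $t\le1$, the part $1-W_D$ does not depend on $g$. Expand $W_v-1$ to order $d+1$ in
\[
Z=\int L^{gz}\,w(dz)\le\sqrt t\,\sup_zL^z(u).
\]
The remainder is $O(Z^{d+2})$. It is integrable in $t$ uniformly in $g$, so its contribution has a limit. By scaling, the term of order $q$ has the form $\Pf\int_0^1dt\,t^\beta\,\mathcal G(g/\sqrt t)$, with $2\beta$ an integer and
\[
\mathcal G(\eta)=\int d\nu_1\,P(\rho)\Big(\int L^{\eta z}\,w(dz)\Big)^q .
\]
Here $P$ is a linear combination of iterated integrals of powers of $\rho$, since products of such integrals are again of this form.

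Consider the same moments for loops of duration $t$, and take the Laplace transform in $t$ with variable $\omega^2$. By the Markov property, the result is a finite sum of closed chains of Green functions $e^{-\omega|x-x'|}/2\omega$. In each chain $q$ vertices sit at $\eta z_1,\dots,\eta z_q$, and the others are integrated against monomials. These integrations leave polynomials in $\eta z_a$, $\eta|z_a-z_b|$ and $1/\omega$, times $\exp(-\omega\eta\sum_a|z_a-z_{a+1}|)$. The inverse transform of $\omega^{-b}e^{-\omega a}$ extends to an entire function of $a$. Hence $\mathcal G(\eta)$ is a convergent power series for $\eta\ge0$. Substituting $t=g^2t'$ and inserting this series for $t'\ge1$ gives the stated form of $A_n$ and $B_n$.

Dropping the negative powers of $\eps$ and the powers of $\ln(\mu\eps)$, we obtain
\begin{equation}
\Pf_{\eps\to0}E[v]=E_D+\sum_{n=0}^d\lambda^{d-n}R_n\big(\ln(\lambda/\mu)\big)+O(\lambda^{-\theta}).\label{iter}
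\end{equation}
The $R_n$ are polynomials, which vanish for odd $n$ if $w$ is even.

\section{The Hadamard finite part of the energy}

In (\ref{main}) and (\ref{iter}), only the term $n=d$ can affect the finite part at $\lambda\to\infty$. We have therefore proven the following.

\medskip
\emph{Let $d$ be odd and $w$ even. For every smooth closed $\Sigma$ and every $m\ge0$, the Hadamard finite part of the renormalized energy equals $E_D$. This holds for $\lambda\to\infty$ at any fixed $\lambda\eps$, and also when $\eps\to0$ is taken first.}
\medskip

In $d=1,3$, the renormalization conditions of \cite{gr} differ from ours by fixed multiples of $\int v\,d^dx$ and, for bounded profiles in $d=3$, of $\int v^2d^dx$. For even $w$ these contain only odd powers of $\lambda$ at fixed $\lambda\eps$. The statement thus holds in that scheme too.

There is also a consequence which involves no finite part in $\lambda$. In $d=3$, with $w$ even, only $\mathcal E_0$ and $\mathcal E_2$ survive. By (\ref{low}), they depend on $\Sigma$ only through its area $|\Sigma|$, $\int K^2$ and $\int(K^2-\tr S^2)$. The last integral is $4\pi$ times the Euler characteristic. \emph{If two surfaces share these three numbers, then}
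\[
E[v;\Sigma]-E[v;\Sigma']=E_D(\Sigma)-E_D(\Sigma')+O(\lambda^{-\theta}).
\]
The cutoff independence known for rigid motions \cite{gr} thus extends to all deformations which preserve the area and $\int K^2$. Compare \cite{vi}, where finite differences are related to equal heat coefficients.

Let us now compute the divergent terms of the delta wall. Write $L=L^0$, so that $W_v-W_D=e^{-\lambda L}\mathbf 1_{L>0}$ almost everywhere. For an integer $q\ge0$, and with $\psi=\Gamma'/\Gamma$,
\[
\Pf\int_0^\infty\frac{dt}{t^{1+q/2}}\,e^{-a\sqrt t}=\frac{2(-a)^q}{q!}\Big[\psi(q+1)+\frac\gamma2-\ln\frac a\mu\Big].
\]
After rescaling the loops to unit duration, (\ref{En}) becomes, with $q=d-n$,
\begin{equation}
\mathcal E_n=\frac{(-\lambda)^q}{(4\pi)^{d/2}\,q!}\int_{L>0}d\nu_1\,L^q\Big[\ln\frac{\lambda L}\mu-\frac\gamma2-\psi(q+1)\Big]\Pi_n.\label{del}
\end{equation}
Here $\Pi_n$ is the coefficient of $t^{n/2}$ in $e^{-m^2t}$ times (\ref{low}), taken at $x=\sqrt t\langle\rho\rangle$. Thus $\Pi_0=|\Sigma|$ and
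\[
\Pi_2=\int_\Sigma\Big[\frac{\langle\rho\rangle^2}2(K^2-\tr S^2)+\Big(\frac13-\frac32\langle\rho^2\rangle+\frac32\langle\rho\rangle^2\Big)\tr S^2-\frac{K^2}{12}-m^2\Big].
\]

The moments needed follow from the inverse of $-\partial_x^2+\lambda\delta+\omega^2$. In terms of the free inverse $G_0$, it is
\[
G=G_0-\frac b{2\omega}\,e^{-\omega(|x|+|x'|)},\qquad
b=\frac\lambda{\lambda+2\omega}=\int_0^\infty dL\,2\omega e^{-2\omega L}(1-e^{-\lambda L}).
\]
For $Y=1$, $\langle\rho^2\rangle$ and $t\langle\rho\rangle^2$, the Laplace transforms of $\int d\nu_t(1-e^{-\lambda L})Y$ are, respectively,
\begin{gather*}
\tr(G_0-G)=\frac b{2\omega^2},\qquad\tr x^2(G_0-G)=\frac b{4\omega^4},\\
\tr(xG_0xG_0-xGxG)=\frac b\omega\int\frac{dk}{2\pi}\,\frac{16\omega^2k^2}{(k^2+\omega^2)^5}=\frac{5b}{16\omega^6}.
\end{gather*}
By uniqueness of the Laplace transform in $L$, replacing $1-e^{-\lambda L}$ by $L^q\mathbf 1_{L>0}$ replaces $b$ by $\Gamma(q+1)(2\omega)^{-q}$, for any real $q>-1$. Inverting at $t=1$, the three moments are
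\[
\mathcal M(q)=\frac{\Gamma(q+1)}{2^{q+1}\Gamma(\frac q2+1)},\qquad\frac{\mathcal M(q)}{q+2},\qquad\frac{5\,\mathcal M(q)}{2(q+2)(q+4)}.
\]
Consequently $\int_{L>0}d\nu_1L^q\,\Pi_n=\mathcal M(q)\,c_n(q)$, with $c_0=|\Sigma|$ and
\[
c_2(q)=\frac{q-1}{12(q+2)(q+4)}\int_\Sigma\big[(4q+10)\tr S^2-(q+7)K^2\big]-m^2|\Sigma|.
\]
Two checks are at hand. At $q=0$ one recovers the combination $(7K^2-10\tr S^2)/192$ of the two-sided Dirichlet heat coefficient. At $q=1$ the curvature drops out, as it must in the first Born term.

Differentiating in $q$ produces the logarithm in (\ref{del}). In any dimension, then,
\[
\mathcal E_n=\frac{(-\lambda)^q\mathcal M(q)}{(4\pi)^{d/2}\,q!}\Big\{c_n(q)\Big[\ln\frac\lambda{2\mu}-\frac{\gamma+\psi(\frac q2+1)}2\Big]+c_n'(q)\Big\},\qquad n=0,2.
\]
For $d=1$ this gives $\frac\lambda{4\pi}(1-\ln\frac\lambda\mu)$ per point. With $\mu=m$, the no-tadpole choice, it is the singular term found in \cite{el}. For $d=3$, \emph{and any shape,}
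\begin{align}
E[\lambda\delta]=E_D&-\frac{\lambda^3|\Sigma|}{96\pi^2}\Big(\ln\frac\lambda\mu-\frac43\Big)+\frac{\lambda m^2|\Sigma|}{16\pi^2}\Big(\ln\frac\lambda\mu-1\Big)\nonumber\\
&+\frac\lambda{1440\pi^2}\int_\Sigma(4K^2-7\tr S^2)+O(\lambda^{-\theta}).\label{d3}
\end{align}
On a sphere the curvature term is $\lambda/180\pi$. If we set $m=0$ and remove the $s$-wave, whose singular part is the $d=1$ term, the growing terms are those of the TE modes in \cite{bk}. The scale used there is $e\mu/2$.

For $d=2$ we obtain
\begin{align}
E[\lambda\delta]=E_D&+\frac{\lambda^2|\Sigma|}{32\pi}\Big(\ln\frac\lambda{2\mu}-\frac12\Big)-\frac{m^2|\Sigma|}{8\pi}\ln\frac\lambda{2\mu}\nonumber\\
&-\frac1{256\pi}\Big(\ln\frac\lambda{2\mu}-\frac34\Big)\int_\Sigma K^2+O(\lambda^{-\theta}).\label{d2}
\end{align}
The finite part now depends on the scale $\mu'$ of the discarded logarithm $\ln(\lambda/\mu')$. Removing the mass term requires $\mu'=2\mu$, while removing the curvature term requires $\mu'=2e^{3/4}\mu$. The two terms scale differently under dilations of $\Sigma$. \emph{For $m>0$, no choice of $\mu'$ makes the finite part equal to $E_D$ for all curves, or even for all circles.} The agreement proposed in \cite{el} on the basis of the second Born term therefore holds for the full energy only modulo these local terms.

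The symmetry of the profile cannot be dropped either. Take $d=3$, $m=0$ and $v=\lambda\delta(r-\eps)$, with $g=\lambda\eps$ fixed. In (\ref{En}), add and subtract the weight of a Dirichlet point at $\eps$. The difference of the two Dirichlet weights contributes finitely many pure powers $t^a$ with $a<-1$, whose finite-part integrals over $(0,\infty)$ vanish. What is left are the local terms of (\ref{d3}) for $\Sigma_\eps$, expanded in $\eps$. The area is quadratic in $\eps$ and gives no constant term. From $\partial_r\kappa_i=-\kappa_i^2$ and $\partial_rJ=KJ$,
\[
\frac d{dr}\int_{\Sigma_r}K^2=\frac d{dr}\int_{\Sigma_r}\tr S^2=-\int_{\Sigma_r}K(\kappa_1-\kappa_2)^2 .
\]
Hence
\[
\Pf_{\lambda\to\infty}E[v]=E_D+\frac g{480\pi^2}\int_\Sigma K(\kappa_1-\kappa_2)^2 .
\]
The extra term is nonzero for every convex surface other than a sphere, although these walls also enforce the Dirichlet condition on $\Sigma$ in the limit.

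In conclusion, the textbook Casimir energy is contained in the energy of a thin and strong wall of any smooth shape, and all other surviving terms are local. For symmetric walls in odd space dimension, the physical one included, Hadamard's prescription removes exactly those terms. Otherwise it may leave a finite local residue. The proof covers scalar fields and nonnegative, compactly supported profiles depending only on the normal distance. It does not make the divergent terms unphysical: they remain contributions to the tension and rigidity of the wall, given by (\ref{En}).

\end{document}
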